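\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lord}{lord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}

\title[Volumes and vanishing for foliations]{On volumes and vanishing theorems for foliations of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E30, 37F75}

\begin{document}

\begin{abstract}
We prove that the volumes of log canonical foliations of any rank on toric, spherical and log homogeneous varieties of fixed dimension satisfy the descending chain condition. We also prove Grauert--Riemenschneider vanishing for canonical foliations of any rank along birational morphisms of Fano type. These are partial answers to two questions of Hacon and Langer.
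\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The canonical divisor of a foliation with mild singularities is expected to share many properties with the canonical divisor of a variety. Hacon and Langer asked two precise questions of this kind.

The first is whether the volumes of canonical foliations of general type form a well ordered set and, in particular, have a positive minimum. It was posed for surfaces in \cite[Question 0.4]{HL21}, and for any fixed dimension and rank in \cite[\S 3]{Cas21}. For varieties this is a theorem of Hacon, M\textsuperscript{c}Kernan and Xu \cite{HMX14}. Their strategy does not carry over, because effective birationality and boundedness fail for foliated surfaces \cite{Lu25,Pas24}. For algebraically integrable foliations, Han, Jiao, Li and Liu proved that the volumes are discrete once the volume of the general leaf is fixed \cite{HJLL24}. The closest result to ours is due to Spicer and Tasin \cite{ST26}, who gave a positive answer for foliations of rank one on log homogeneous varieties.

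The second is whether $R^if_*\cO_X(K_\cF)=0$ for $i>0$ whenever $f$ is a proper birational morphism between foliated varieties with canonical singularities \cite[Question 0.6]{HL21}. Hacon and Langer proved this for surfaces \cite[Theorem 0.5]{HL21}.

\medskip

We answer both questions in every dimension and every rank, but only under assumptions on the ambient variety. We do not settle the first question for arbitrary varieties, even for surfaces. The second question, as stated, has a negative answer in dimension three for an elementary reason (see Example \ref{e_product}). It is therefore natural to ask it for klt varieties, and we prove this version only for morphisms of Fano type.

\subsection{Statement of main results}

We say that a normal projective variety $X$ is of \emph{homogeneous type} if there is a birational contraction $V\dashrightarrow X$, where $V$ is a smooth projective variety such that $T_V(-\log B)$ is globally generated for some simple normal crossing divisor $B$. Toric varieties, spherical varieties and abelian varieties are examples. The foliations below need not be invariant under any group action.

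\begin{theorem}[= Theorem \ref{t_dcc}]
Let $n$ be a positive integer and let $I\subset[0,1]\cap\Q$ be a set satisfying the DCC. Consider all log canonical foliated pairs $(\cF,\Delta)$, of any rank and with coefficients in $I$, on $n$-dimensional varieties of homogeneous type.

Then the volumes $\vol(K_\cF+\Delta)$ satisfy the DCC. Moreover, there is a positive integer $m$, depending only on $n$ and $I$, such that $|\lfloor m(K_\cF+\Delta)\rfloor|$ defines a birational map whenever $K_\cF+\Delta$ is big.
\end{theorem}

This set of volumes is not discrete. Indeed, the cyclic quotients of Jouanolou's foliations live on toric surfaces and have volume $(d-1)^2/(d^2+d+1)$, by an example of Bernasconi recorded in \cite{HL21}.

\medskip

Our second result shows that on a variety of Fano type, the canonical divisor of a log canonical foliation is always the log canonical divisor of a classical pair:

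\begin{theorem}[= Theorem \ref{t_fano}]
Let $X$ be of Fano type over a quasi-projective variety $Y$ and let $(\cF,\Delta)$ be a log canonical foliated pair on $X$.

Then there exists a $\Q$-divisor $\Gamma\ge0$ such that $(X,\Delta+\Gamma)$ is log canonical and
\[
K_\cF+\Delta\sim_{\Q,Y}K_X+\Delta+\Gamma.
\]
If $\Delta=0$ and $\cF$ is canonical, then we may choose $\Gamma$ so that $(X,\Gamma)$ is klt.
\end{theorem}

The klt conclusion is what gives vanishing with no positive twist:

\begin{theorem}[cf. Theorem \ref{t_vanishing}]
Let $f\colon X\to Y$ be a projective birational morphism such that $X$ is of Fano type over $Y$ and let $\cF$ be a foliation on $X$ with canonical singularities.

Then $R^if_*\cO_X(K_\cF)=0$ for all $i>0$.
\end{theorem}

This applies, for instance, if $X$ is klt and $-K_X$ is $f$-nef, or if $f$ is toric. Nothing is assumed about the induced foliation on $Y$.

\subsection{Sketch of the proof}

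Replacing $K_\cF$ by the log canonical divisor of a classical pair is an established technique. It is applied to one extremal ray at a time in \cite{Spi20,CS20}, and globally, in rank one, in \cite{ST26}. In particular, the reduction of the first question to \cite{HMX14} by means of such a pair is due to Spicer and Tasin. Our contribution is the construction of the pair in arbitrary rank.

A foliation of co-rank $q$ is defined by a $q$-form $\eta$ with values in $L=K_\cF-K_X$, and we look for a boundary in the class of $L$. The starting point is that the log discrepancy of $\cF$ along a divisor equals that of $X$ minus the order of vanishing of $\eta$ as a \emph{logarithmic} form. It is thus enough to find a linear system in the class of $L$ which vanishes no more than $\eta$ does.

On a variety of homogeneous type, we obtain it by evaluating $\eta$ on global logarithmic vector fields. This produces a reduced boundary and is carried out in Section \ref{s_homogeneous}. A variety of Fano type may have no vector fields. In Section \ref{s_fano} we run an $L$-MMP instead. On its output, the extension theorem of Greb, Kebekus, Kov\'acs and Peternell shows that $\eta$ has no poles along any valuation, and this bounds the asymptotic base locus of $L$ on $X$.

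\section{Preliminary Results}

\subsection{Notations}
All varieties are quasi-projective over $\C$. We follow \cite{KM98} for the singularities of pairs. A {\bf birational contraction} is a birational map whose inverse contracts no divisor. A {\bf divisor over} $X$ is a prime divisor $E$ on a normal variety with a proper birational morphism to $X$. We do not require $E$ to be exceptional. If $D$ is a $\Q$-Cartier $\Q$-divisor on $X$, then $\ord_ED$ denotes the coefficient of $E$ in the pull-back of $D$.

A {\bf foliation} $\cF$ of rank $r$ on a normal variety $X$ of dimension $n$ is a saturated subsheaf $T_\cF\subset T_X$ of rank $r$ which is closed under Lie bracket. Its {\bf co-rank} is $q=n-r$. It induces a foliation $\cF_V$ on every normal variety $V$ birational to $X$.

We always fix a non-zero rational section $\xi$ of $\bigwedge^rT_\cF$ and a non-zero rational $n$-form $\omega$, and we let $\eta$ be the rational $q$-form obtained by contracting $\omega$ with $\xi$. On every $V$ as above we use the representatives
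\[
K_V=\dv_V(\omega),\qquad K_{\cF_V}=-\dv_V(\xi),
\]
and we set
\[
L_V\coloneqq K_{\cF_V}-K_V=-\dv_V(\eta).
\]
These divisors are compatible with push-forward by birational contractions. Multiplication by $\eta$ embeds $\cO_V(-L_V)$ in the sheaf $\Omega_V^{[q]}$ of reflexive $q$-forms.

\subsection{Foliation singularities}
Given a divisor $E$ over $X$, lying on $V$, we set $\epsilon(E)=0$ if $E$ is $\cF_V$-invariant and $\epsilon(E)=1$ otherwise. A {\bf foliated pair} $(\cF,\Delta)$ consists of a foliation and a $\Q$-divisor $\Delta\ge0$ such that $K_\cF+\Delta$ is $\Q$-Cartier. Its {\bf discrepancy} and {\bf log discrepancy} along $E$ are
\[
a(E,\cF,\Delta)=-\ord_E\xi-\ord_E(K_\cF+\Delta)
\]
and
\[
A(E,\cF,\Delta)=a(E,\cF,\Delta)+\epsilon(E).
\]
The pair is {\bf log canonical} if $A(E,\cF,\Delta)\ge0$ for every divisor $E$ over $X$. The foliation $\cF$ is {\bf canonical} if $K_\cF$ is $\Q$-Cartier and $a(E,\cF,0)\ge0$ for every such $E$.

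\subsection{Logarithmic orders}
Let $E$ be a prime divisor on a normal variety $V$ and let $\alpha$ be a non-zero rational $p$-form. At the generic point of $E$, the sheaves $\Omega^p_V$ and $\Omega^p_V(\log E)$ are free. We denote by $\ord_E\alpha$ and $\lord_E\alpha$ the orders of $\alpha$ along $E$ as a rational section of the first and of the second sheaf, respectively. The latter is the usual K\"ahler seminorm written additively (e.g. see \cite{Tem16}). Note that $\lord_E\omega=\ord_E\omega+1$.

\begin{lemma}\label{l_formula}
Let $X$ be a normal variety, let $\cF$ be a foliation on $X$ and let $E$ be a divisor over $X$, with local equation $x$.

Then the following hold:
\begin{enumerate}
\item $\lord_E\eta=\ord_E\eta+1-\epsilon(E)$;
\item $E$ is invariant if and only if $x^{-\lord_E\eta}\,\eta$ has non-zero residue along $E$; and
\item if $(\cF,\Delta)$ is a foliated pair, then
\[
A(E,\cF,\Delta)=\lord_E\omega-\lord_E\eta-\ord_E(K_\cF+\Delta).
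\]
\end{enumerate}
\end{lemma}

\begin{proof}
We work at the generic point of $E$, where the tangent sheaf of the foliation is a subbundle. The form $\eta_0=x^{-\ord_E\eta}\eta$ is the wedge product of a basis of its annihilator. Thus, $E$ is invariant if and only if $dx\wedge\eta_0$ vanishes along $E$, that is, if and only if the pull-back of $\eta_0$ to $E$ is zero.

Complete $x$ to a system of local coordinates and write $\eta_0=dx\wedge\alpha+\beta$, where $\alpha$ and $\beta$ do not involve $dx$. If $E$ is not invariant, then $\beta$ does not vanish along $E$. Hence $\lord_E\eta_0=0$ and the residue of $\eta_0$ is zero. If $E$ is invariant, then $\beta=x\beta'$ with $\beta'$ regular, and $\alpha$ does not vanish along $E$. Hence
\[
\eta_0=x\Big(\frac{dx}{x}\wedge\alpha+\beta'\Big)
\]
has logarithmic order one and $x^{-1}\eta_0$ has non-zero residue. This proves (1) and (2). Since $\ord_E\eta=\ord_E\xi+\ord_E\omega$, (3) follows from (1).
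\end{proof}

\subsection{Varieties of Fano type}\label{s_ft}
Let $f\colon X\to Y$ be a projective morphism from a normal variety. We say that $X$ is of {\bf Fano type} over $Y$ if there is a klt pair $(X,\Theta_0)$ such that $-(K_X+\Theta_0)$ is $f$-ample.

We will use the following facts (see \cite[Corollaries 1.3.2 and 1.4.3]{BCHM10} and \cite[\S 2]{PS09}). Such an $X$ admits a small $\Q$-factorialisation, which is klt and of Fano type over $Y$. If $X$ is $\Q$-factorial and $D$ is any $\Q$-divisor, then we may run a $D$-MMP over $Y$ which terminates with a $\Q$-factorial variety $X'$ of Fano type over $Y$. Moreover, either the transform $D'$ of $D$ is semi-ample over $Y$, or there is a fibration $X'\to Z$ over $Y$ with $\dim Z<\dim X'$ such that $-D'$ is ample over $Z$.

\subsection{Some results on varieties}
We recall three theorems.

\begin{theorem}\label{t_hmx}
Let $n$ be a positive integer and let $I\subset[0,1]$ be a set satisfying the DCC. Consider all projective log canonical pairs $(X,\Theta)$ of dimension $n$ with coefficients in $I$.

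Then the volumes $\vol(K_X+\Theta)$ satisfy the DCC, and there is a positive integer $m=m(n,I)$ such that $|\lfloor m(K_X+\Theta)\rfloor|$ defines a birational map whenever $K_X+\Theta$ is big.
\end{theorem}
\begin{proof}
See \cite[Theorem 1.3]{HMX14}.
\end{proof}

\begin{theorem}\label{t_gkkp}
Let $X$ be a klt variety and let $p\ge0$.

Then the following hold:
\begin{enumerate}
\item every regular $p$-form on the smooth locus of $X$ extends to a regular $p$-form on any resolution of $X$;
\item if $X$ is projective and $D$ is a $\Q$-Cartier Weil divisor with a non-zero map $\cO_X(D)\to\Omega_X^{[p]}$, then $\kappa(X,D)\le p$.
\end{enumerate}
\end{theorem}
\begin{proof}
See \cite[Theorems 1.4 and 7.2]{GKKP11}.
\end{proof}

\begin{theorem}\label{t_kv}
Let $(X,\Theta)$ be a klt pair, let $f\colon X\to Y$ be a projective morphism and let $D$ be a $\Q$-Cartier Weil divisor such that $D-(K_X+\Theta)$ is $f$-nef and $f$-big.

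Then $R^if_*\cO_X(D)=0$ for all $i>0$.
\end{theorem}
\begin{proof}
See \cite[Theorem 1-2-5 and Remark 1-2-6]{KMM87}.
\end{proof}

\section{Foliations on varieties of homogeneous type}\label{s_homogeneous}

\begin{defn}\label{d_homogeneous}
A normal projective variety $X$ is of {\bf homogeneous type} if there exist a smooth projective variety $V$, a reduced simple normal crossing divisor $B$ on $V$ such that $T_V(-\log B)$ is globally generated, and a birational contraction $V\dashrightarrow X$.
\end{defn}

The pairs $(V,B)$ above are the log homogeneous varieties of \cite{Bri07}. Every projective spherical variety, and in particular every projective toric variety, has an equivariant resolution which is smooth, projective and toroidal. Such a resolution, with its boundary, is log homogeneous (see \cite{BB96} or \cite[\S 29]{Tim11}). Thus, projective spherical varieties are of homogeneous type.

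\subsection{Constructing a reduced boundary}

\begin{theorem}\label{t_reduced}
Let $X$ be a variety of homogeneous type and let $(\cF,\Delta)$ be a log canonical foliated pair on $X$.

Then there exists a reduced divisor $\Gamma$ such that $K_\cF\sim K_X+\Gamma$ and $(X,\Delta+\Gamma)$ is log canonical.
\end{theorem}

\begin{proof}
Let $(V,B)$ be as in Definition \ref{d_homogeneous} and let $\mathfrak g=H^0(V,T_V(-\log B))$. Let $W\subset\C(X)$ be the linear span of the rational functions
\[
\eta(\partial_1,\dots,\partial_q),\qquad\partial_1,\dots,\partial_q\in\mathfrak g.
\]
If $q=0$, this is the span of the function $\eta$. The space $W$ is finite dimensional, and it is non-zero because $\mathfrak g$ generates $T_V$ at the generic point. For a divisor $E$ over $X$, let $\ord_EW$ be the minimum of $\ord_Eh$ for $h\in W$. We claim that
\begin{equation}\label{e_key}
\ord_EW\le\lord_E\eta.
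\end{equation}

Indeed, choose $\partial_1,\dots,\partial_n\in\mathfrak g$ which form a basis of $T_V(-\log B)$ at the generic point of the centre of $E$ on $V$. Let $\theta_1,\dots,\theta_n$ be the dual basis of $\Omega_V^1(\log B)$. Then
\[
\eta=\sum_{i_1<\dots<i_q}\eta(\partial_{i_1},\dots,\partial_{i_q})\,\theta_{i_1}\wedge\dots\wedge\theta_{i_q},
\]
and all the coefficients belong to $W$. Each $\theta_i$ is a combination, with regular coefficients, of regular $1$-forms and of forms $dg/g$ with $g$ a rational function. All of these have non-negative logarithmic order along $E$. Thus, \eqref{e_key} follows.

Let $h\in W$ be general and define
\[
\Gamma\coloneqq L_X+\dv_X(h)=\dv_X(h)-\dv_X(\eta).
\]
Every prime divisor $P$ on $X$ is also a divisor on $V$, so the elements of $\mathfrak g$ are regular at its generic point. It follows that $\ord_Ph\ge\ord_P\eta$, and so $\Gamma$ is an effective integral divisor. By construction,
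\[
K_X+\Gamma=K_\cF+\dv_X(h).
\]

It remains to check the singularities. Let $\pi\colon U\to X$ be a resolution on which the rational map defined by $W$ is a morphism. Let $F=\sum(\ord_EW)E$, where the sum runs over the prime divisors on $U$. Then $M\coloneqq\dv_U(h)-F$ is a general member of a base point free linear system. Set
\[
\Theta\coloneqq\pi^*(K_\cF+\Delta)+F-K_U.
\]
This divisor does not depend on $h$. After replacing $U$ by a log resolution of $(U,\Theta)$, we may assume that it has simple normal crossing support. By \eqref{e_key} and Lemma \ref{l_formula}(3), the coefficient of a prime divisor $E$ in $\Theta$ is
\[
\ord_E(K_\cF+\Delta)+\ord_EW-\lord_E\omega+1\le1-A(E,\cF,\Delta)\le1.
\]
By Bertini's theorem, $M$ is reduced, it has no component in common with $\Theta$, and $\Theta+M$ has simple normal crossing support. Since
\[
K_U+\Theta+M=\pi^*(K_X+\Delta+\Gamma),
\]
the pair $(X,\Delta+\Gamma)$ is log canonical. In particular, the integral divisor $\Gamma$ is reduced.
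\end{proof}

\subsection{Volumes}

\begin{theorem}\label{t_dcc}
Let $n$ be a positive integer and let $I\subset[0,1]\cap\Q$ be a set satisfying the DCC. Consider all log canonical foliated pairs $(\cF,\Delta)$, of any rank and with coefficients in $I$, on $n$-dimensional varieties of homogeneous type.

Then the volumes $\vol(K_\cF+\Delta)$ satisfy the DCC. Moreover, there is a positive integer $m$, depending only on $n$ and $I$, such that $|\lfloor m(K_\cF+\Delta)\rfloor|$ defines a birational map whenever $K_\cF+\Delta$ is big.
\end{theorem}

\begin{proof}
Let $(\cF,\Delta)$ be such a pair on $X$ and let $\Gamma$ be given by Theorem \ref{t_reduced}. Since $(X,\Delta+\Gamma)$ is log canonical and $\Gamma$ is reduced, $\Delta$ and $\Gamma$ have no common component. Thus, the coefficients of $\Delta+\Gamma$ belong to the DCC set $I\cup\{1\}$. The divisors $K_\cF+\Delta$ and $K_X+\Delta+\Gamma$ differ by a principal divisor, and so
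\[
\lfloor m(K_\cF+\Delta)\rfloor\sim\lfloor m(K_X+\Delta+\Gamma)\rfloor
\]
for every positive integer $m$. Both claims now follow from Theorem \ref{t_hmx}.
\end{proof}

\section{Foliations on varieties of Fano type}\label{s_fano}

\subsection{The normal determinant on a klt variety}
We begin with two lemmas, which require no assumption on the singularities of the foliation.

\begin{lemma}\label{l_extension}
Let $X$ be a $\Q$-factorial klt variety, let $\cF$ be a foliation on $X$ and let $E$ be a divisor over $X$.

Then
\[
\lord_E\eta+\ord_EL_X\ge0,
\]
and the inequality is strict if $E$ is invariant.
\end{lemma}

\begin{proof}
After shrinking $X$ around the generic point of the centre of $E$, we may assume that $mL_X=\dv_X(g)$ for a positive integer $m$ and a rational function $g$. Let $u$ be an $m$-th root of $g$ and let $\sigma\colon\widetilde X\to X$ be the normalisation of $X$ in $\C(X)(u)$. Since $L_X$ is integral, $\sigma$ is \'etale in codimension one. Thus, $\widetilde X$ is klt by \cite[Proposition 5.20]{KM98}. Moreover,
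\[
\dv_{\widetilde X}(u)=\sigma^*L_X=-\dv_{\widetilde X}(\sigma^*\eta).
\]
It follows that $\widetilde\eta\coloneqq u\,\sigma^*\eta$ is a regular form on the smooth locus of $\widetilde X$. It defines the pulled back foliation.

Let $\widetilde E$ be a divisor over $\widetilde X$ whose valuation restricts to $e\cdot\ord_E$ on $\C(X)$, for some positive integer $e$. Since we are in characteristic zero, a basis of logarithmic forms at the generic point of $E$ pulls back to a basis of logarithmic forms at the generic point of $\widetilde E$, and residues are multiplied by $e$. Hence
\[
\lord_{\widetilde E}\widetilde\eta=e(\lord_E\eta+\ord_EL_X),
\]
and Lemma \ref{l_formula}(2) shows that $\epsilon(\widetilde E)=\epsilon(E)$. By Theorem \ref{t_gkkp}(1), we have $\ord_{\widetilde E}\widetilde\eta\ge0$. Lemma \ref{l_formula}(1) then gives $\lord_{\widetilde E}\widetilde\eta\ge1-\epsilon(E)$, and both claims follow.
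\end{proof}

\begin{lemma}\label{l_nomfs}
Let $g\colon X\to Z$ be a fibration with $\dim Z<\dim X$, such that $X$ is $\Q$-factorial and of Fano type over $Z$. Let $\cF$ be a foliation on $X$.

Then $-L_X$ is not $g$-ample.
\end{lemma}

\begin{proof}
Suppose that it is, and let $S$ be a general fibre of $g$. Then $S$ is a projective klt variety of dimension $d\ge1$, and $-K_S$ is big. Let $S^\circ$ be the intersection of $S$ with the smooth locus of $X$. Its complement in $S$ has codimension at least two and, by generic smoothness, $g$ is smooth along $S^\circ$.

The conormal bundle of $S^\circ$ is trivial. Thus, $\Omega_X^q|_{S^\circ}$ has a filtration whose graded pieces are direct sums of sheaves $\Omega^p_{S^\circ}$ with $0\le p\le d$. Since $S$ is general, the map $\cO_X(-L_X)\to\Omega_X^{[q]}$ has non-zero restriction to $S^\circ$. Projecting to a summand of a suitable graded piece and extending over $S\setminus S^\circ$, we obtain a non-zero map
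\[
\cO_S(-L_X|_S)\to\Omega_S^{[p]}
\]
for some $p\le d$. As $-L_X|_S$ is ample, Theorem \ref{t_gkkp}(2) implies that $p=d$. Then $K_S$ is linearly equivalent to the sum of an ample divisor and an effective divisor. This contradicts the bigness of $-K_S$.
\end{proof}

\subsection{Constructing a boundary}

\begin{theorem}\label{t_fano}
Let $X$ be of Fano type over a quasi-projective variety $Y$ and let $(\cF,\Delta)$ be a log canonical foliated pair on $X$.

Then there exists a $\Q$-divisor $\Gamma\ge0$ such that $(X,\Delta+\Gamma)$ is log canonical and
\[
K_\cF+\Delta\sim_{\Q,Y}K_X+\Delta+\Gamma.
\]
If $\Delta=0$ and $\cF$ is canonical, then we may choose $\Gamma$ so that $(X,\Gamma)$ is klt.
\end{theorem}

\begin{proof}
A small $\Q$-factorialisation of $X$ is crepant for $(\cF,\Delta)$. A pair on it as in the statement has log canonical divisor $\Q$-linearly trivial over $X$, so it is crepant to its push-forward. Thus, we may assume that $X$ is $\Q$-factorial and klt.

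We run an $L_X$-MMP $X\dashrightarrow X'$ over $Y$, as in Section \ref{s_ft}. The transform of $L_X$ is $L_{X'}$. If this MMP ended with a fibration $X'\to Z$, then $X'$ would be of Fano type over $Z$, contradicting Lemma \ref{l_nomfs}. Hence $L_{X'}$ is semi-ample over $Y$.

Let $\pi\colon U\to X$ and $\pi'\colon U\to X'$ be a common resolution. By the negativity lemma (cf. \cite[Lemma 3.38]{KM98}),
\[
G\coloneqq\pi^*L_X-\pi'^*L_{X'}\ge0.
\]
Define $\Theta$ by
\[
K_U+\Theta=\pi^*(K_X+\Delta)+G=\pi^*(K_\cF+\Delta)-\pi'^*L_{X'}.
\]
After passing to a higher resolution, we may assume that $\Theta$ has simple normal crossing support. Let $E$ be a prime divisor on $U$ and let $\theta_E$ be its coefficient in $\Theta$. Lemma \ref{l_formula}(3) gives
\begin{equation}\label{e_split}
\begin{aligned}
1-\theta_E&=\lord_E\omega-\ord_E(K_\cF+\Delta)+\ord_EL_{X'}\\
&=A(E,\cF,\Delta)+\big(\lord_E\eta+\ord_EL_{X'}\big).
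\end{aligned}
\end{equation}
The first summand in the last line is non-negative by assumption. So is the second, by Lemma \ref{l_extension} applied to $X'$. Thus, $\theta_E\le1$.

Suppose that $\Delta=0$ and $\cF$ is canonical. If $E$ is not invariant, then the first summand is at least one. If $E$ is invariant, then the second summand is positive, again by Lemma \ref{l_extension}. Thus, in this case $\theta_E<1$ for every $E$.

Since $\pi'^*L_{X'}$ is semi-ample over $Y$, Bertini's theorem yields a $\Q$-divisor $0\le M\sim_{\Q,Y}\pi'^*L_{X'}$ with coefficients less than one and with no component in common with $\Theta$, such that $\Theta+M$ has simple normal crossing support. Let
\[
\Gamma\coloneqq\pi_*(G+M)\ge0.
\]
We have $K_U+\Theta+M\sim_{\Q,Y}\pi^*(K_\cF+\Delta)$ and $\pi_*(\Theta+M)=\Delta+\Gamma$. It follows that $K_X+\Delta+\Gamma\sim_{\Q,Y}K_\cF+\Delta$ and
\[
K_U+\Theta+M=\pi^*(K_X+\Delta+\Gamma).
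\]
Our bounds on $\theta_E$ now imply both claims.
\end{proof}

\begin{remark}
In contrast with Theorem \ref{t_reduced}, this construction gives no control on the coefficients of $\Gamma$. For this reason we are not able to extend Theorem \ref{t_dcc} to all varieties of Fano type.
\end{remark}

\subsection{Vanishing theorems}

\begin{theorem}\label{t_vanishing}
Let $f\colon X\to Y$ be a projective morphism such that $X$ is of Fano type over $Y$. Let $\cF$ be a foliation on $X$ and let $H$ be a $\Q$-Cartier Weil divisor on $X$. Assume that either
\begin{enumerate}
\item $\cF$ is canonical and $H$ is $f$-nef and $f$-big; or
\item $(\cF,0)$ is log canonical and $H$ is $f$-ample.
\end{enumerate}

Then $R^if_*\cO_X(K_\cF+H)=0$ for all $i>0$. In particular, if $f$ is birational and $\cF$ is canonical, then $R^if_*\cO_X(K_\cF)=0$ for all $i>0$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be given by Theorem \ref{t_fano}. In case (1), we may assume that $(X,\Gamma)$ is klt. Since $(K_\cF+H)-(K_X+\Gamma)\sim_{\Q,Y}H$, Theorem \ref{t_kv} applies.

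In case (2), let $(X,\Theta_0)$ be a klt pair and let $\Gamma_t=(1-t)\Gamma+t\Theta_0$, where $t>0$ is a small rational number. Then $(X,\Gamma_t)$ is klt and
\[
(K_\cF+H)-(K_X+\Gamma_t)\sim_{\Q,Y}H+t(\Gamma-\Theta_0)
\]
is $f$-ample. Thus, Theorem \ref{t_kv} applies again.

Finally, if $f$ is birational then $H=0$ is $f$-nef and $f$-big, and the last claim follows from (1).
\end{proof}

The following example shows that some assumption on the underlying varieties is needed in \cite[Question 0.6]{HL21}. The same product is used in \cite{CS20} to show that a canonical foliation does not bound the singularities of the ambient variety.

\begin{example}\label{e_product}
Let $S$ be a normal projective surface with a non-rational singularity, let $g\colon S'\to S$ be a resolution and let $C$ be a smooth projective curve. Consider
\[
f=g\times\mathrm{id}\colon X=S'\times C\to Y=S\times C,
\]
and let $\cF$ and $\cG$ be the foliations defined by the projections to $S'$ and $S$. If $t$ is a local coordinate on $C$, then both foliations are locally generated by $\partial_t$. Since $dt$ is regular and $dt(\partial_t)=1$, we have $\ord_E\partial_t\le0$ for every divisor $E$ over the corresponding open set. Thus, $\cF$ and $\cG$ are canonical. On the other hand,
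\[
R^1f_*\cO_X(K_\cF)\simeq R^1g_*\cO_{S'}\boxtimes\cO_C(K_C)\neq0.
\]
\end{example}

\end{document}
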